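\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\subsection}[1]{\par\medskip\noindent\refstepcounter{subsection}{\bf (\arabic{section}\alph{subsection}) #1.}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\APL}{A_{\mathit{PL}}}
\newcommand{\Bl}{\mathit{Bl}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\iso}{\cong}

\title[Strict diagonal classes]{Strict diagonal classes and rational models\\ for manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
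Cut a closed manifold into two simply connected pieces, along a simply connected hypersurface. We show that the pieces have rational models which are the quotients of a single Poincar\'e duality algebra by an ideal and by its orthogonal complement. In particular, every simply connected Poincar\'e pair has a pretty model. The same construction settles the remaining case of the Lambrechts--Stanley uniqueness conjecture for Poincar\'e duality models.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about making Poincar\'e--Lefschetz duality hold strictly, at the cochain level, in rational homotopy theory. For closed simply connected manifolds that was done by Lambrechts and Stanley \cite{ls08}, and their models are the input for explicit descriptions of configuration spaces \cite{idrissi}. For manifolds with boundary, Cordova Bulens, Lambrechts and Stanley \cite{cls} proposed ``pretty models'', in which the boundary appears as a mapping cone. They constructed such models for several special classes of manifolds, and left open whether they always exist. Related cone models for complements \cite{ls05} and for blowups \cite{ls-blowup} were obtained under the assumption that the codimension is large. Here we construct all these models without such restrictions. The organizing idea comes from Seidel's work on Lefschetz fibrations \cite{seidel}, although no Floer theory will be needed.

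\subsection{Diagonal classes}
Let $W^n$ be a compact oriented manifold with boundary $M$, and $Q$ a cochain model for $W$. The relative cochains are equivalent to the shifted dual $Q^\vee[-n]$. Hence, additively, the cochains on $M$ are the cone of a map
\begin{equation} \label{eq:delta}
\delta: Q^\vee[-n] \longrightarrow Q,
\end{equation}
which is called the diagonal class. In \cite{seidel}, this picture is transferred to the Fukaya categories of a Lefschetz fibration and of its fibre. What we take from there is the principle that the dual should be an ingredient of the construction from the start. One does not first build some other module, and then try to identify it with the dual.

The constructions of Poincar\'e duality models in \cite{ls08, hajek, cilw} go the other way. They enlarge a given algebra step by step, until its quotient by the radical of the pairing has the right cohomology. We instead keep the lower half of the algebra, and replace the upper half by the linear dual of the lower one. Duality is then automatic, and what remains is linear algebra near the middle degree. That is simple enough to be done compatibly with a splitting of the manifold.

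\subsection{The results}
A {\em Poincar\'e duality algebra} of dimension $n$ is a finite-dimensional commutative dg algebra $P$ over $\bQ$, with $P^0 = \bQ$, together with a chain map $\epsilon: P \to \bQ[-n]$ such that the pairing $\epsilon(ab)$ is nondegenerate. Let $\varphi: P \to Q$ be a surjection of dg algebras, with kernel $I$. Its transpose is a map $\varphi^!: Q^\vee[-n] \to P$, with image $I^\perp$. Put $\delta = \varphi\varphi^!$. The cones of $\varphi^!$ and $\delta$ are commutative dg algebras, in which the dual summand has square zero (Section \ref{sec:algebra}). They form a commutative square
\begin{equation} \label{eq:square}
\xymatrix{
P \ar[r] \ar[d]_-{\varphi} & P \oplus_{\varphi^!} Q^\vee[1-n] \ar[d]^-{\varphi \oplus \mathit{id}} \\
Q \ar[r] & Q \oplus_{\delta} Q^\vee[1-n].
}
\end{equation}
The upper right corner is quasi-isomorphic to $P/I^\perp$. The right hand column is called a {\em surjective pretty model} in \cite{cls}.

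Let $\APL$ denote Sullivan's polynomial forms. A diagram of commutative dg algebras is a {\em model} for another one if the two are connected by a zigzag of maps of diagrams, each of which is a quasi-isomorphism in every entry.

\begin{theorem} \label{th:main}
Let $N = W_1 \cup_M W_2$ be a closed oriented $n$-manifold, split along a hypersurface. Suppose that $W_1$, $W_2$ and $M$ are connected, with vanishing first Betti numbers. Then there is a Poincar\'e duality algebra $P$ and a surjection $\varphi: P \to Q$, such that \eqref{eq:square} is a model for
\begin{equation} \label{eq:geometric-square}
\xymatrix{
\APL(N) \ar[r] \ar[d] & \APL(W_2) \ar[d] \\
\APL(W_1) \ar[r] & \APL(M).
}
\end{equation}
In particular, $P/I$ is a model for $W_1$, and $P/I^\perp$ one for $W_2$. If $n \geq 5$, one can achieve that $P^1 = 0$.
\end{theorem}

The proof only uses Lefschetz duality, so it also applies to rational Poincar\'e complexes (Setup \ref{th:spaces}). By doubling, we get an answer to the question from \cite{cls}:

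\begin{corollary} \label{th:pretty}
Let $(W,M)$ be a compact oriented manifold with nonempty boundary, or more generally a finite rational Poincar\'e pair of dimension $n \geq 3$. Suppose that $W$ and $M$ are connected, with vanishing first Betti numbers. Then $M \subset W$ has a surjective pretty model. It also has a model of the form $Q \to Q \oplus_\delta Q^\vee[1-n]$, with $Q$ finite-dimensional.
\end{corollary}

Thus, a suitably chosen strict diagonal class determines the rational homotopy type of the boundary, products included. If one takes $W_1$ to be a tubular neighbourhood, Theorem \ref{th:main} describes the complement of any simply connected submanifold of codimension $\geq 3$ in a simply connected closed manifold. It also leads to a model for blowups, of the same form as in \cite{ls-blowup} but without the stable range assumption (Corollary \ref{th:blowup}).

Our other result concerns closed manifolds, where the existence problem is solved in \cite{ls08}.

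\begin{theorem} \label{th:unique}
Let $P_0$ and $P_1$ be Poincar\'e duality algebras of dimension $n \geq 3$, with $H^1(P_i) = 0$. Suppose that they are weakly equivalent as commutative dg algebras. Then there is a Poincar\'e duality algebra $P$ with injective quasi-isomorphisms $P_0 \to P \leftarrow P_1$.
\end{theorem}

A statement of this kind was conjectured by Lambrechts and Stanley \cite{ls08}, who proved it under additional connectivity assumptions. H\'ajek \cite{hajek} established it for odd $n$, and for even $n$ when $H^2 = 0$. The new case is therefore that of even $n$ and $H^2 \neq 0$. It includes the models of simply connected closed symplectic manifolds. We allow $P$ to have elements of degree $1$.

\begin{remark}
The closest precursor of Corollary \ref{th:pretty} is the work of Campos, Idrissi, Lambrechts and Willwacher \cite{cilw}. As a substitute for pretty models, they introduce ``Poincar\'e--Lefschetz duality models'', and construct those for $n \geq 7$. Such models already contain a strict diagonal cocycle, and it seems that a doubling argument would give another route from them to Corollary \ref{th:pretty} in that range. They treat one piece at a time, whereas Theorem \ref{th:main} cuts both sides of an arbitrary splitting out of the same algebra.

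Several of our ingredients are borrowed. Dividing by the radical of the pairing is the method of ``orphans'' from \cite{ls08}. The algebra structure on cones is that of \cite{ls05, cls}. Square zero extensions by a dual module are used in \cite{msz}, to produce Poincar\'e duality algebras with prescribed Massey products.
\end{remark}

\begin{remark}
In the stable range, the results of \cite{ls05, ls-blowup} also say that the answer depends only on homotopical data. We make no such claim: $P$ and $\varphi$ are chosen in a way which depends on the splitting. The following example shows how a strict diagonal class can carry more information than its cohomology class.

Take an odd $l \geq 3$, and $n = 3l+1$. Let $Q$ have a basis consisting of $1$ and, for $a = 1,2,3$, elements $q_a$, $p_a = dq_a$, $y_a$ of degrees $l$, $l+1$, $2l$. The only nonzero products in positive degrees are $q_1q_2 = -q_2q_1 = y_3$ and its cyclic permutations. In terms of the dual basis, define $\delta(y_a^*) = p_a$, $\delta(p_a^*) = y_a$, and $\delta = 0$ on the other basis elements. Since $H^n(Q \otimes Q) = 0$, this cocycle is exact. In the notation of Section \ref{sec:algebra}, the cone contains cocycles $u_a = q_a - sy_a^*$, and $u_1u_2u_3 = -3\,s1^*$ generates the top cohomology. If one replaces $\delta$ by $0$, all products of degree $l$ classes vanish. In the noncommutative context, such triple products are recorded by the higher operations of a pre-Calabi--Yau structure \cite[Remark 1.2]{seidel}. Here, they have been absorbed into an acyclic part of $Q$.
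\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:algebra} fixes conventions. Section \ref{sec:closed} explains the basic trick in the absence of a splitting, and proves Theorem \ref{th:unique}. Section \ref{sec:geometry} translates the hypotheses of Theorem \ref{th:main} into algebra. Section \ref{sec:main} contains the main construction, followed by the application to blowups.

\section{Homological algebra\label{sec:algebra}}
This section collects sign conventions and three elementary lemmas.

\subsection{Duals and traces}
By a {\em cdga} we mean a nonnegatively graded commutative dg algebra over $\bQ$. It is {\em connected} if its degree $0$ part is $\bQ$, and of {\em finite type} if it is finite-dimensional in each degree. Ideals and submodules are graded and closed under the differential. We write modules as right modules, and obtain the left action from the Koszul rule. The free graded commutative algebra on a graded vector space $\Xi$ is denoted by $S(\Xi)$.

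Let $\cM$ be a module over a cdga $A$. The degree $i$ part of $\cM^\vee[-n]$ consists of the linear functionals on $\cM^{n-i}$. Its module structure and differential are
\begin{equation}
\langle za, x \rangle = \langle z, ax \rangle, \qquad
\langle dz, x \rangle = -(-1)^{|z|} \langle z, dx \rangle.
\end{equation}
A {\em trace} of degree $n$ on $A$ is a linear map $\epsilon: A^n \to \bQ$ which vanishes on coboundaries; we extend it by zero to the other degrees. It gives a module map
\begin{equation}
\theta: A \longrightarrow A^\vee[-n], \qquad \langle \theta(a), b \rangle = \epsilon(ab).
\end{equation}
The kernel of $\theta$ is an ideal, called the {\em radical}. We say that $A$ is {\em homologically Poincar\'e} if $\theta$ is a quasi-isomorphism. If $A$ is connected and of finite type, and $\epsilon \neq 0$, then the quotient of $A$ by its radical is a Poincar\'e duality algebra.

\subsection{Cones}
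Take a module $\cM$ concentrated in positive degrees. A module map $f: \cM \to A$ is {\em balanced} if $f(x)y = xf(y)$ for all $x,y \in \cM$. In that case, the cone $A \oplus_f \cM[1]$ is a cdga containing $A$. Writing $sx$ for the element of degree $|x|-1$ which corresponds to $x \in \cM$, the formulae are
\begin{equation}
d(sx) = f(x) - s(dx), \qquad (sx)a = s(xa), \qquad (sx)(sy) = 0.
\end{equation}
Balancedness is exactly the Leibniz rule for the last product.

Let $I,J \subset A$ be ideals with $IJ = 0$ and $J^0 = 0$. Then $J$ is a module over $A/I$, and the maps $J \to A$ and $J \to A/I$ are balanced. We get a square of cdgas
\begin{equation} \label{eq:triple-square}
\xymatrix{
A \ar[r] \ar[d] & A \oplus J[1] \ar[d] \\
A/I \ar[r] & A/I \oplus J[1].
}
\end{equation}

\begin{lemma} \label{th:squares}
(i) Suppose that a map of triples $(A,I,J) \to (\tilde A,\tilde I,\tilde J)$ is a quasi-isomorphism on all three entries. Then it induces a quasi-isomorphism on each entry of \eqref{eq:triple-square}.

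(ii) If $I \cap J = 0$, then \eqref{eq:triple-square} is a model for the square formed by $A$, $A/J$, $A/I$ and $A/(I+J)$.

(iii) Let $P$ be a Poincar\'e duality algebra, $I \neq 0$ an ideal, and $Q = P/I$. Then $I \cdot I^\perp = 0$, and the square associated to $(P,I,I^\perp)$ is \eqref{eq:square}.
\end{lemma}

\begin{proof}
(i) follows from the five lemma. For (ii), use the projections which send $J[1]$ to zero. They are surjective, and their kernels are cones of isomorphisms. For (iii), note that $\epsilon(I \cdot I^\perp \cdot P) = 0$, and that $\theta$ identifies $I^\perp$ with $Q^\vee[-n] \subset P^\vee[-n]$. Finally, $1 \notin I^\perp$, since every nonzero ideal contains $P^n$.
\end{proof}

\subsection{Subcomplexes}
All complexes here are of finite type.

\begin{lemma} \label{th:annihilator}
Let $C \to D^\vee[-n]$ be a quasi-isomorphism, and let $C' \subset C$, $D' \subset D$ be subcomplexes which pair to zero. Suppose that both inclusions are injective on cohomology, and that $H^*(C') \subset H^*(C)$ is the annihilator of $H^*(D')$. Then $C' \to (D/D')^\vee[-n]$ is a quasi-isomorphism.
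\end{lemma}

\begin{proof}
We have $H^*(D/D') = H^*(D)/H^*(D')$, and the dual of that space is the annihilator.
\end{proof}

\begin{lemma} \label{th:truncation}
Let $D \subset C$ be a subcomplex, with $D^i = 0$ for $i<m$, and $D^i = C^i$ for $i \geq m+2$. Suppose that
\begin{equation} \label{eq:truncation}
D^{m+1} + dC^m = C^{m+1}, \qquad D^{m+1} \cap dC^m = dD^m.
\end{equation}
Then $H^i(D) \to H^i(C)$ is an isomorphism for $i>m$, and $H^m(D)$ is the space of cocycles in $D^m$.
\end{lemma}

\begin{proof}
The first equality implies $dD^{m+1} = dC^{m+1}$, which settles the degrees $\geq m+2$. It also gives surjectivity in degree $m+1$. The second equality gives injectivity in that degree.
\end{proof}

\section{The closed case\label{sec:closed}}
We now explain how to replace half of an algebra by the dual of the other half. This section contains the simplest version of the argument, which is enough for Theorem \ref{th:unique}.

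\subsection{Inserting the dual}
The input for the construction is as follows.

\begin{setup} \label{th:half}
Let $A$ be a connected cdga of finite type, which is homologically Poincar\'e of dimension $n$. Let $Y \subset A$ be an ideal containing $A^{\geq n}$. Put
\begin{equation}
R = \{ r \in Y \,:\, \epsilon(rY) = 0 \}, \qquad Z = (A/Y)^\vee[-n] \subset A^\vee[-n].
\end{equation}
Then $\theta(R) \subset Z$. We require that $\theta: R \to Z$ is a quasi-isomorphism.
\end{setup}

The module $Z$ is finite-dimensional, and concentrated in positive degrees. Form the square zero extension $A \oplus Z$, with the direct sum differential and the trace
\begin{equation}
\tau(a+z) = \epsilon(a) + \langle z, 1 \rangle.
\end{equation}
Let $\cO$ be its radical, and put $P = (A \oplus Z)/\cO$. This is a Poincar\'e duality algebra. It comes with a map $\psi: A \to P$ which is compatible with the traces.

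\begin{lemma} \label{th:basic}
We have $\cO = \{ r - \theta(r) \,:\, r \in R\}$, and $\psi$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
For $b \in A$ and $z' \in Z$,
\begin{equation}
\tau((a+z)b) = \langle \theta(a) + z, b \rangle, \qquad \tau(z'(a+z)) = \langle z', a \rangle.
\end{equation}
Hence $a+z \in \cO$ if and only if $z = -\theta(a)$ and $a \in Y$. For $a \in Y$, the functional $\theta(a)$ lies in $Z$ exactly when $a \in R$. This proves the first statement.

Consider the addition map of complexes $A \oplus \cO \to A \oplus Z$. It is the identity on the subcomplex $A$. The induced map on the quotients by $A$ is $-\theta: R \to Z$. By Setup \ref{th:half}, the addition map is therefore a quasi-isomorphism. It is also the identity on the subcomplex $\cO$, and the induced map on the quotients by $\cO$ is $\psi$.
\end{proof}

\subsection{Choosing the ideal}
For $A^1 = 0$, the next statement is essentially the theorem of Lambrechts and Stanley \cite{ls08}; for odd $n$, it follows from \cite{hajek}. What we need is the extension to even $n$ in the presence of degree $1$ elements.

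\begin{proposition} \label{th:closed}
Let $A$ be a connected cdga of finite type with $H^1(A) = 0$, which is homologically Poincar\'e of dimension $n \geq 3$. Then there is a quasi-isomorphism from $A$ to a Poincar\'e duality algebra.
\end{proposition}

\begin{proof}
Suppose that $n = 2m+1$. Choose a complement $Y^{m+1}$ to $dA^m$ in $A^{m+1}$, and put $Y = Y^{m+1} \oplus A^{\geq m+2}$. This is an ideal, and $R = Y$ for degree reasons. By Lemma \ref{th:truncation}, $H^*(Y) = H^{>m}(A)$, which is its own annihilator. Lemma \ref{th:annihilator} shows that we are in Setup \ref{th:half}, and Lemma \ref{th:basic} applies.

Now suppose that $n = 2m$, so that $m \geq 2$. Take cocycles $h_1,\dots,h_b$ whose classes form a basis of $H^m(A)$. Introduce generators $v_1,\dots,v_b$ of degree $m-1$, and put
\begin{equation}
\tilde A = A \otimes S(v_j, dv_j).
\end{equation}
The inclusion $A \to \tilde A$ is a quasi-isomorphism, and we extend the trace by using the retraction $v_j \mapsto 0$. Let $\cH \subset \tilde A^m$ be the span of the cocycles $h_j + dv_j$. We claim that
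\begin{equation} \label{eq:no-cocycles}
\tilde A^1 \cdot \cH \;\text{ contains no nonzero cocycle.}
\end{equation}
Suppose that $\sum_j \lambda_j (h_j + dv_j)$ is closed, with $\lambda_j \in \tilde A^1$. Write $\lambda_j = \mu_j + \sum_i c_{ij} v_i$, where $\mu_j \in A^1$, and the scalars $c_{ij}$ are zero unless $m = 2$. In the equation $\sum_j (d\lambda_j)(h_j + dv_j) = 0$, look at the terms which are linear in the $dv_i$. They say that
\begin{equation}
\textstyle d\mu_i + \sum_j c_{ij} h_j = 0 \quad \text{for all $i$.}
\end{equation}
Since the classes $[h_j]$ are linearly independent, all $c_{ij}$ vanish. Then $d\mu_i = 0$, and hence $\mu_i = 0$, because $A$ is connected and $H^1(A) = 0$. This proves \eqref{eq:no-cocycles}.

As a consequence, we can choose a complement $Y^{m+1}$ to $d\tilde A^m$ in $\tilde A^{m+1}$ which contains $\tilde A^1 \cdot \cH$. Then $Y = \cH \oplus Y^{m+1} \oplus \tilde A^{\geq m+2}$ is an ideal. The pairing on $\cH$ is nondegenerate, so $R = Y^{>m}$. Lemma \ref{th:truncation} gives $H^*(Y) = H^{\geq m}(\tilde A)$ and $H^*(R) = H^{>m}(\tilde A)$. The second space is the annihilator of the first. We conclude as before, with $\tilde A$ in place of $A$.
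\end{proof}

\subsection{Uniqueness}
We use standard facts about Sullivan models, for which see \cite[\S\S 12, 14, 15]{fht}.

\begin{proof}[Proof of Theorem \ref{th:unique}]
The algebras $P_0$ and $P_1$ have a common minimal model $\cM = S(\Xi)$, with quasi-isomorphisms $\cM \to P_0$ and $\cM \to P_1$. Here, $\Xi$ is of finite type and concentrated in degrees $\geq 2$. The multiplication map of $\cM$ factors as
\begin{equation}
\cM \otimes \cM \longrightarrow C = \cM \otimes \cM \otimes S(\Xi[1]) \stackrel{\simeq}{\longrightarrow} \cM,
\end{equation}
where the first map is a relative Sullivan algebra. Both inclusions $\cM \to C$ are quasi-isomorphisms. Put
\begin{equation}
A = (P_0 \otimes P_1) \otimes_{\cM \otimes \cM} C = P_0 \otimes P_1 \otimes S(\Xi[1]).
\end{equation}
This is connected and of finite type. Since $C$ is semifree over $\cM \otimes \cM$, the map $C \to A$ is a quasi-isomorphism. Therefore, so are the inclusions $P_0 \to A$ and $P_1 \to A$. Any trace on $A$ which is nonzero on $H^n(A)$ makes it homologically Poincar\'e. Proposition \ref{th:closed} provides a quasi-isomorphism $A \to P$. The composites $P_i \to P$ are nonzero in degree $n$. They are injective, since every nonzero ideal of $P_i$ contains $P_i^n$.
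\end{proof}

\section{Geometric setup\label{sec:geometry}}
This section converts a splitting into a finite type algebra with two ideals. No strict duality is asked for at this stage.

\subsection{The spaces}
We work in the following generality.

\begin{setup} \label{th:spaces}
Let $N = W_1 \cup W_2$ be a finite CW complex, written as the union of two subcomplexes with $W_1 \cap W_2 = M$. The spaces $W_1$, $W_2$, $M$ are nonempty and connected, with vanishing first Betti numbers. We are given a class in $H_n(N;\bQ)$, $n \geq 3$, whose images in $H_n(W_i,M;\bQ)$ make the pairings
\begin{equation}
H^*(W_i,M;\bQ) \otimes H^{n-*}(W_i;\bQ) \longrightarrow \bQ
\end{equation}
perfect, for $i = 1,2$.
\end{setup}

This covers Theorem \ref{th:main}, where $n \geq 3$ is forced by the assumptions on $M$. It also covers the double of a Poincar\'e pair as in Corollary \ref{th:pretty}, equipped with the difference of the two relative fundamental classes.

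\subsection{The algebras}
Here is the algebraic counterpart.

\begin{setup} \label{th:triple}
Let $A$ be a connected cdga of finite type with $A^1 = 0$, equipped with a trace of degree $n \geq 3$. Let $I,J \subset A$ be ideals concentrated in positive degrees, with $I \cap J = 0$. We require that the maps
\begin{equation} \label{eq:lefschetz}
I \longrightarrow (A/J)^\vee[-n], \qquad J \longrightarrow (A/I)^\vee[-n]
\end{equation}
induced by $\theta$ are quasi-isomorphisms.
\end{setup}

The maps \eqref{eq:lefschetz} make sense because $IJ \subset I \cap J = 0$. Moreover, $\theta$ takes the short exact sequence $I \to A \to A/I$ to the dual of $J \to A \to A/J$. By the five lemma, $A$ is homologically Poincar\'e.

\begin{lemma} \label{th:finite-type}
In the situation of Setup \ref{th:spaces}, there is a triple $(A,I,J)$ as in Setup \ref{th:triple}, such that \eqref{eq:triple-square} is a model for \eqref{eq:geometric-square}.
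\end{lemma}

\begin{proof}
Recall that a cdga with $H^0 = \bQ$, $H^1 = 0$ and cohomology of finite type has a minimal model of finite type, with generators in degrees $\geq 2$ \cite[Proposition 12.2]{fht}. Let $C \to \APL(M)$ be such a model. Form the fibre products
\begin{equation}
C_i = \APL(W_i) \times_{\APL(M)} C.
\end{equation}
Because restriction of forms is surjective, $C_i \to \APL(W_i)$ is a quasi-isomorphism, and $C_i \to C$ is surjective. Take a minimal model $\cM_i \to C_i$. Let $\Xi$ be a copy of the graded vector space $C^{\geq 2}$, and lift it to $C_i$. This extends our minimal model to a quasi-isomorphism
\begin{equation}
A_i = \cM_i \otimes S(\Xi \oplus d\Xi) \longrightarrow C_i,
\end{equation}
such that $A_i \to C$ is surjective. Put
\begin{equation}
A = A_1 \times_C A_2, \qquad I = \ker(A \to A_1), \qquad J = \ker(A \to A_2).
\end{equation}
Then $A$ is connected, of finite type, and zero in degree $1$. We have $I \cap J = 0$, $A/I = A_1$, $A/J = A_2$ and $A/(I+J) = C$. By Mayer--Vietoris, both maps
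\begin{equation} \label{eq:mv}
A \longrightarrow \APL(W_1) \times_{\APL(M)} \APL(W_2) \longleftarrow \APL(N)
\end{equation}
are quasi-isomorphisms. Together with Lemma \ref{th:squares}(ii), this proves the statement about models.

Finally, choose a trace on $A$ which induces evaluation on the given homology class. Since $H^*(J) = H^*(W_1,M;\bQ)$ and $H^*(I) = H^*(W_2,M;\bQ)$, the condition on \eqref{eq:lefschetz} is the assumed duality.
\end{proof}

\section{The main construction\label{sec:main}}
Throughout this section, $(A,I,J)$ is as in Setup \ref{th:triple}. Our aim is the following.

\begin{proposition} \label{th:strict}
There is a Poincar\'e duality algebra $P$, an ideal $I_P \subset P$, and a quasi-isomorphism $\psi: A \to P$, which restricts to quasi-isomorphisms $I \to I_P$ and $J \to I_P^\perp$. If $n \geq 5$, then $P^1 = 0$.
\end{proposition}

We write $B = A/J$. The ideal $I$ maps injectively to $B$, and we identify it with its image. The trace defines a pairing between $I$ and $B$, which is perfect on cohomology.

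\subsection{Carrying the ideals along}
To obtain $I_P$, we add to $I$ a suitable part of the dual module $Z$. That part is specified by a second ideal.

\begin{setup} \label{th:second-ideal}
Let $Y \subset A$ be as in Setup \ref{th:half}, and put $X = I \cap R$. Let $G \subset B$ be an ideal, with preimage $Y' \subset A$. We require:
\begin{align}
& Y \subset Y' \text{ and } IY' \subset Y; \label{eq:ideal-condition} \\
& \text{$X$ and $G$ pair to zero, and $X \to (B/G)^\vee[-n]$ is a quasi-isomorphism.} \label{eq:dual-condition}
\end{align}
\end{setup}

Let $\psi: A \to P$ be the map from Lemma \ref{th:basic}. Put $Z' = (B/G)^\vee[-n] = (A/Y')^\vee[-n]$, which is a submodule of $Z$. Let $I_P$ be the image of $I \oplus Z'$ in $P$.

\begin{lemma} \label{th:carry}
$I_P$ is an ideal, and $\psi$ restricts to quasi-isomorphisms $I \to I_P$ and $J \to I_P^\perp$.
\end{lemma}

\begin{proof}
To see that $I \oplus Z'$ is an ideal in $A \oplus Z$, the only point to check is $ZI \subset Z'$. For $z \in Z$, $a \in I$ and $y \in Y'$, we have $\langle za, y \rangle = \langle z, ay \rangle = 0$ by \eqref{eq:ideal-condition}, as required.

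By \eqref{eq:dual-condition}, $\theta(X) \subset Z'$. Hence, the description of $\cO$ in Lemma \ref{th:basic} gives
\begin{equation}
\cO' = \cO \cap (I \oplus Z') = \{ x - \theta(x) \,:\, x \in X \}.
\end{equation}
The addition map $I \oplus \cO' \to I \oplus Z'$ is a quasi-isomorphism, since after dividing by $I$ it becomes $-\theta: X \to Z'$. Dividing by $\cO'$ instead shows that $I \to I_P$ is a quasi-isomorphism. Therefore, so is $A/I \to P/I_P$.

The ideal $J$ pairs to zero with $I$, and also with $Z'$, because $J \subset Y'$. Hence $\psi(J) \subset I_P^\perp$. Consider the composite
\begin{equation}
J \stackrel{\psi}{\longrightarrow} I_P^\perp \iso (P/I_P)^\vee[-n] \longrightarrow (A/I)^\vee[-n].
\end{equation}
It is the second map in \eqref{eq:lefschetz}, and its last arrow is a quasi-isomorphism. So its first arrow is one as well.
\end{proof}

It remains to find $Y$ and $G$. Put $m = \lfloor n/2 \rfloor$. We will construct them as subcomplexes which satisfy
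\begin{equation} \label{eq:shape}
Y^i = 0,\; G^i = 0 \;\text{ for $i<m$}; \qquad Y^i = A^i,\; G^i = B^i \;\text{ for $i \geq m+2$.}
\end{equation}
Since $A^1 = 0$, such subcomplexes are automatically ideals. Since $n \geq 3$, $Y$ contains $A^{\geq n}$. The inclusion $IY' \subset Y$ is also automatic: we have $Y' \subset J + A^{\geq m}$, $IJ = 0$, and $I \subset A^{\geq 2}$. Finally, for $n \geq 5$ we have $n-1 \geq m+2$, so that $Z^1 = 0$ and hence $P^1 = 0$.

Therefore, three things have to be verified: the quasi-isomorphism $R \to Z$ from Setup \ref{th:half}; the inclusion $Y \subset Y'$; and \eqref{eq:dual-condition}.

\subsection{Odd dimension}
Let $n = 2m+1$. The complication here is that a cocycle in $I^{m+1}$ can be exact in $B$ without being exact in $I$. Put
\begin{equation}
E = I^{m+1} \cap dB^m.
\end{equation}
This consists of cocycles and contains $dI^m$, so $E/dI^m$ is a subspace of $H^{m+1}(I)$. By duality, we can choose a space of cocycles $L \subset B^m$ which pairs perfectly with $E/dI^m$. Note that $L$ injects into $H^m(B)$. Its orthogonal $L^\perp \subset I^{m+1}$ satisfies
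\begin{equation}
L^\perp + E = I^{m+1}, \qquad L^\perp \cap E = dI^m.
\end{equation}
Now make the following choices, in order.
\begin{itemize}
\item Choose a complement $X^{m+1}$ to $dI^m$ in $L^\perp$. Then $I^{m+1} = X^{m+1} \oplus E$, and in particular $X^{m+1} \cap dB^m = 0$.
\item Choose a complement $G^{m+1}$ to $dB^m$ in $B^{m+1}$ which contains $X^{m+1}$, and put $G^m = L$. Together with \eqref{eq:shape}, this defines $G$ and $Y'$. We have $G^{m+1} \cap I^{m+1} = X^{m+1}$.
\item Choose a complement $Y^{m+1}$ to $dA^m$ in $A^{m+1}$, with $X^{m+1} \subset Y^{m+1} \subset (Y')^{m+1}$, and put $Y^m = 0$. This is possible because $X^{m+1} \cap dA^m = 0$ and $(Y')^{m+1} + dA^m = A^{m+1}$.
\end{itemize}
By construction $Y \subset Y'$. As in the proof of Proposition \ref{th:closed}, we have $R = Y$, and $R \to Z$ is a quasi-isomorphism. Moreover,
\begin{equation}
X = I \cap R = X^{m+1} \oplus I^{\geq m+2}.
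\end{equation}
The only possible pairing between $X$ and $G$ is that of $X^{m+1}$ with $L$, which vanishes. By Lemma \ref{th:truncation},
\begin{equation} \label{eq:g-odd}
H^*(G) = L \oplus H^{>m}(B) \subset H^*(B).
\end{equation}
Since $E$ consists of cocycles, $dX^{m+1} = dI^{m+1}$. Hence $H^i(X) = H^i(I)$ for $i \geq m+2$. In degree $m+1$, the cocycles in $X^{m+1}$ map isomorphically to the annihilator of $L$ in $H^{m+1}(I)$. In lower degrees, $X$ vanishes. Thus $H^*(X)$ injects into $H^*(I)$, and its image is the annihilator of \eqref{eq:g-odd}. Lemma \ref{th:annihilator} now gives \eqref{eq:dual-condition}.

\subsection{Even dimension}
Let $n = 2m$, so that $m \geq 2$. This time, $Y$ has to contain a copy of the middle cohomology, as well as some elements which are not closed.

Choose a complement $X^{m+1}$ to $dI^m$ in $I^{m+1}$. Choose a space of cocycles $\cH \subset A^m$ which maps isomorphically to $H^m(A)$. By the long exact sequence, we can do that in such a way that
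\begin{equation} \label{eq:harmonic}
\text{if $h \in \cH$ becomes exact in $B$, then $h \in J$.}
\end{equation}
The pairing on $\cH$ is nondegenerate. Put $F = X^{m+1} \cap dA^m$.

\begin{lemma} \label{th:isotropic}
There is a subspace $U \subset A^m$ such that $d: U \to F$ is an isomorphism, and $\epsilon(U\cH) = \epsilon(UU) = 0$.
\end{lemma}

\begin{proof}
Take a linear map $\sigma: F \to A^m$ with $d\sigma(f) = f$. After adding a map with values in $\cH$, we may assume that its image is orthogonal to $\cH$. Consider the $(-1)^m$-symmetric form $\beta(f,f') = \epsilon(\sigma(f)\sigma(f'))$.

The space $F$ consists of cocycles of $I$, and injects into $H^{m+1}(I)$. By duality, every linear functional on $F$ is given by pairing with an element of $B^{m-1}$, and hence with one of $A^{m-1}$. So there is a linear map $\lambda: F \to A^{m-1}$ such that
\begin{equation}
\epsilon(\lambda(f) f') = -\tfrac12 (-1)^m \beta(f,f').
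\end{equation}
Because $\epsilon$ vanishes on coboundaries,
\begin{equation}
\epsilon\big(d\lambda(f)\, \sigma(f')\big) = (-1)^m \epsilon(\lambda(f)f') = -\tfrac12 \beta(f,f').
\end{equation}
By symmetry, $\epsilon(\sigma(f)\, d\lambda(f'))$ has the same value. Coboundaries pair to zero with each other and with $\cH$. Hence, the image of $\sigma + d\lambda$ has the desired properties.
\end{proof}

Put $Y^m = \cH \oplus U$. Let $Y^{m+1}$ be the sum of $X^{m+1}$ and a complement to $X^{m+1} + dA^m$ in $A^{m+1}$. Then
\begin{equation} \label{eq:y-even}
Y^{m+1} + dA^m = A^{m+1}, \qquad Y^{m+1} \cap dA^m = F = dU.
\end{equation}
Together with \eqref{eq:shape}, this defines a subcomplex $Y$. By Lemma \ref{th:isotropic}, $R = U \oplus Y^{>m}$. Lemma \ref{th:truncation} applies to both subcomplexes, and gives $H^*(Y) = H^{\geq m}(A)$ and $H^*(R) = H^{>m}(A)$. By Lemma \ref{th:annihilator}, $R \to Z$ is a quasi-isomorphism.

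Next, we determine $X = I \cap R$. If $u \in U \cap I$, then $du \in X^{m+1} \cap dI^m = 0$, and therefore $u = 0$. In degree $m+1$, \eqref{eq:y-even} implies that $Y^{m+1} \cap dI^m \subset F \cap dI^m = 0$, and therefore $Y^{m+1} \cap I^{m+1} = X^{m+1}$. Altogether, using Lemma \ref{th:truncation} once more,
\begin{equation} \label{eq:x-even}
X = X^{m+1} \oplus I^{\geq m+2}, \qquad H^*(X) = H^{>m}(I).
\end{equation}

Finally, we choose $G$. Suppose that $h + u \in \cH \oplus U$ becomes exact in $B$. Then $du \in I \cap J = 0$, so $u = 0$, and \eqref{eq:harmonic} says that $h$ maps to zero in $B$. This shows that the image of $Y^m$ in $B^m$ meets $dB^{m-1}$ trivially. Choose a complement $G^m$ to $dB^{m-1}$ in $B^m$ which contains that image, and put $G = G^m \oplus B^{>m}$. Then $Y \subset Y'$, and $H^*(G) = H^{\geq m}(B)$. The subcomplexes $X$ and $G$ pair to zero for degree reasons. By \eqref{eq:x-even}, $H^*(X)$ is the annihilator of $H^*(G)$. Lemma \ref{th:annihilator} gives \eqref{eq:dual-condition}.

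In view of Lemma \ref{th:carry}, this completes the proof of Proposition \ref{th:strict}.

\subsection{Conclusion}
We return to the situation of Setup \ref{th:spaces}.

\begin{proof}[Proof of Theorem \ref{th:main}]
Take the triple $(A,I,J)$ from Lemma \ref{th:finite-type}, and apply Proposition \ref{th:strict} to it. The ideal $I_P$ is nonzero, since $H^n(I) \neq 0$. Put $Q = P/I_P$. By parts (i) and (iii) of Lemma \ref{th:squares}, $\psi$ induces a map from \eqref{eq:triple-square} to \eqref{eq:square} which is a quasi-isomorphism in every entry. Since the first square is a model for \eqref{eq:geometric-square}, so is the second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{th:pretty}]
Apply the previous argument to the double, so that $W_1 = W_2 = W$. The right hand column of \eqref{eq:square} is a surjective pretty model for $M \subset W$, and the bottom row is the other desired model.
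\end{proof}

\subsection{Blowups}
Let $N$ be a closed connected oriented manifold, and $\Sigma \subset N$ a closed connected submanifold, both with vanishing first Betti numbers. Suppose that the normal bundle $\nu$ has a complex structure, of rank $k \geq 2$. Let $W_1$ be a closed tubular neighbourhood of $\Sigma$, with boundary $M$, and $W_2$ the closure of its complement. This splitting satisfies the assumptions of Theorem \ref{th:main}. The blowup is $\tilde N = \tilde W_1 \cup_M W_2$. Here, $\tilde W_1$ is the disc bundle of the tautological line bundle $\ell$ over the projectivization of $\nu$, and comes with a map $\pi: \tilde W_1 \to W_1$ which is the identity on $M$.

Take $(A,I,J)$ from Lemma \ref{th:finite-type}. Choose a cocycle $t \in J^{2k}$ representing the Thom class of $\nu$, and cocycles $c_i \in (A/I)^{2i}$ representing its Chern classes. Let $x$ and $z$ be variables of degrees $2$ and $2k-1$, and $S^+(x,z)$ the positive degree part of $S(x,z)$. Define
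\begin{equation} \label{eq:blowup}
\begin{aligned}
& \Bl(A) = A \oplus \big( A/I \otimes S^+(x,z) \big), \\
& dx = 0, \qquad dz = t + c_{k-1} x + \cdots + c_1 x^{k-1} + x^k.
\end{aligned}
\end{equation}
In this formula, $A$ acts on the second summand through $A/I$; and for $q \in A/I$, the product $qt$ is taken in $J \subset A$. To see that \eqref{eq:blowup} is a cdga, note that it is the fibre product of
\begin{equation}
A \oplus J[1] \longrightarrow A/I \oplus J[1] \longleftarrow A/I \otimes S(x,z),
\end{equation}
where the second map takes $x$ to $0$ and $z$ to $st$. Define $\Bl(P)$ in the same way, from $(P,I_P,I_P^\perp)$ and the images of $t$ and $c_i$ under $\psi$.

\begin{corollary} \label{th:blowup}
$\Bl(P) = P \oplus (Q \otimes S^+(x,z))$ is a model for $\tilde N$.
\end{corollary}

\begin{proof}
As a complex, $\Bl(A)$ has a three-step filtration whose quotients are $A$ and two direct sums of shifted copies of $A/I$. The same holds for $\Bl(P)$. Hence, $\psi$ induces a quasi-isomorphism $\Bl(A) \to \Bl(P)$, and it is enough to prove the statement for $\Bl(A)$.

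Let $\xi$ be a closed form on $\tilde W_1$ which vanishes on $M$, and represents minus the Thom class of $\ell$. The tautological section of $\pi^*\nu$ takes values in $\ell$, and is nowhere zero on $M$. Its relative Euler class is therefore the product of the Thom class of $\ell$ with $c_{k-1}(\pi^*\nu/\ell)$. In other words,
\begin{equation}
\pi^*t + (\pi^*c_{k-1})\, \xi + \cdots + (\pi^*c_1)\, \xi^{k-1} + \xi^k = d\zeta
\end{equation}
for some form $\zeta$ which vanishes on $M$. Using \eqref{eq:mv} and $\pi^*$ on $A$, and setting $x \mapsto (\xi,0)$, $z \mapsto (\zeta,0)$, we get a map of cdgas
\begin{equation} \label{eq:blowup-map}
\Bl(A) \longrightarrow \APL(\tilde W_1) \times_{\APL(M)} \APL(W_2).
\end{equation}
The target is a model for $\tilde N$. Consider the subcomplexes
\begin{equation}
D_1 = A/I \otimes xS(x,z) \;\subset\; D_2 = J \oplus \big(A/I \otimes S^+(x,z)\big) \;\subset\; \Bl(A).
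\end{equation}
The quotient $\Bl(A)/D_2 = A/J$ maps quasi-isomorphically to $\APL(W_2)$. The quotient $D_2/D_1$ is the cone of multiplication by $t$ from $A/I$ to $J$, which is acyclic by the Thom isomorphism. Since $dz$ is a monic polynomial of degree $k$ in $x$, the cohomology of $D_1$ is a free module over $H^*(\Sigma;\bQ)$, with basis $x,\dots,x^k$. By the Thom isomorphism and Leray--Hirsch, $H^*(\tilde W_1,M;\bQ)$ is free with basis $\xi,\dots,\xi^k$. Hence $D_2$ maps quasi-isomorphically to the forms on $\tilde W_1$ which vanish on $M$. By the five lemma, \eqref{eq:blowup-map} is a quasi-isomorphism.
\end{proof}

\end{document}
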